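# Gravitational Waves from Superfluid Neutron Stars with Large Toroidal B-Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a superfluid neutron star (NS), made prolate by a toroidal field $B_t$, tips over until its magnetic axis is orthogonal to its spin. Cutler showed that an elastic NS does so for $B_t\gtrsim3.4\times10^{12}\,{\rm G}\,(\nu_s/300\,{\rm Hz})^2$, and conjectured that a superfluid NS does too. Using the nonlinear two-fluid equations with a rigid crust, we show that the conjecture holds without vortex pinning and fails with it. The deciding parameter is $g=\epsilon\Omega\sin2\theta/(2\Delta\Omega)$, where $\epsilon$ is the prolateness, $\theta$ the wobble angle and $\Delta\Omega$ the largest glitch that pinning can support. Without external torque, $\theta$ is frozen if $g<1$, and cannot remain where $g>2\Lambda$; here $\Lambda$ measures the vortex density and equals 1 for a straight array. Both bounds allow for superfluid turbulence. For a straight array in a star whose spin is changing, we find to leading order that $\ln\tan\theta$ grows by $\epsilon|d\Omega|/(2\Delta\Omega)$. With Vela-like pinning, the threshold field at 300 Hz is 40 times the elastic one. Millisecond pulsars then keep their initial tilt and should emit gravitational waves (gw's) at both $\nu_s$ and $2\nu_s$, while newborn magnetars still flip.

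## I. Introduction

Magnetically distorted NS's are prime targets in searches for continuous gw's. The signal depends on the size of the distortion, and also on the angle $\theta$ between the magnetic axis $\mathbf n_B$ and the angular momentum $\mathbf J$. In this paper we work out how $\theta$ evolves when the interior is superfluid.

At fixed $J$, a prolate star has least energy at $\theta=\pi/2$, which is also the best orientation for gw emission. The idea that dissipation drives this "spin flip" goes back to Mestel & Takhar [1] and P. B. Jones [2]. Cutler [3] found the threshold field for an elastic NS and applied it to low-mass X-ray binaries (LMXB's) and millisecond pulsars. He left two things open. The extension to a superfluid star was a conjecture, and the flip time, in units of the wobble period, was an unknown number $n_{\rm DIS}$. His scenario needs $n_{\rm DIS}\lesssim10^9$. Later calculations of the flip have concentrated on young stars that are not yet superfluid [4,5].

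That vortex pinning affects precession is well known. Shaham [6] treated perfectly pinned vortices. D. I. Jones [7] showed that they permit steady rotation about a non-principal axis, and examined when the Magnus force would unpin them; such a force balance already gives the order of magnitude of our threshold. Glampedakis & Jones [8] applied pinning to magnetars, and Lander & Jones [5] expected it to arrest the evolution of $\theta$. On the other hand, Link & Cutler [9] found that precession can unpin vortices, and Alpar & Ögelman [10] argued that creep lets them follow the crust. Damping rates for linear friction were obtained by Sedrakian, Wasserman & Cordes [11], Link [12] and Biryukov, Levinson & Abolmasov [13]. These treatments either hold the vortices fixed or use linear friction between rigidly rotating components. They do not decide where a star ends up when its vortices can stick, slip and tangle.

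Three results here are, to our knowledge, new:

1. The conjectured flip does occur when pinning is absent or weak, for a general friction law and with no restriction to laminar flow.
2. Below an explicit threshold it does not occur, even though the vortices are free to unpin.
3. In the latter regime, spin-up or spin-down produces a slow drift of $\theta$. Its rate depends on the friction law only through the angular momentum stored in the superfluid lag. This fixes $n_{\rm DIS}$.

The first two are bounds on all regular solutions of the model that meet the stated conditions. The third is a leading-order calculation for a straight vortex array.

We derive these results in §II, and apply them to LMXB's and millisecond pulsars in §III and to newborn NS's in §IV. Numerical estimates use $R=10$ km and $I=10^{45}\,{\rm g\,cm^2}$.

## II. Energetics and Timescales

### A. The two-fluid star

By "crust" we mean the lattice together with the charged core and the frozen-in field. We take it to rotate rigidly, with angular velocity $\boldsymbol\Omega(t)$, and we work in its frame. All densities are fixed in this frame. We omit the centrifugal bulge, which follows the spin axis and drops out of the $\theta$-dependent energy [3]. The inertia tensor $\mathsf I$ of the whole star is given by

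$$\mathsf I^{-1}=I^{-1}(1+\epsilon\,\mathbf n_B\mathbf n_B),\qquad 0<\epsilon\ll1. \tag{2.1}$$

In the notation of Ref. [3], $\epsilon=-\epsilon_B-\epsilon_d$, with the crust's relaxed axis along $\mathbf n_B$. There $\epsilon_B=-1.6\times10^{-6}(B_t/10^{15}{\rm G})$ for a superconducting core, and $\epsilon_d=6\times10^{-8}(\nu_s/{\rm kHz})^2$. The elastic star is unstable whenever $\epsilon>0$.

The neutron superfluid has density $\rho_n$ and momentum per unit mass $\mathbf p=\boldsymbol\Omega\times\mathbf r+\mathbf w$. Its mass current relative to the crust is $\rho\mathbf w$, where $\rho=\rho_nm_n/m_n^*$ accounts for entrainment; $\rho/\rho_n$ is bounded. The superfluid may share the distortion: we assume that $\rho\,dV$ is obtained from a spherical distribution by a smooth displacement of relative size $O(\epsilon)$.

Let $\boldsymbol\omega=\nabla\times\mathbf p$, and let $\mathbf v\perp\boldsymbol\omega$ be the velocity of the vortices relative to the crust. The standard equations [11,14], without vortex tension, are

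$$\partial_t\mathbf p=\mathbf v\times\boldsymbol\omega+\nabla\chi,\qquad\nabla\cdot(\rho\mathbf w)=0, \tag{2.2}$$

$$\mathbf f=\boldsymbol\omega\times(\rho_n\mathbf v-\rho\mathbf w), \tag{2.3}$$

$$\dot{\mathbf J}+\boldsymbol\Omega\times\mathbf J=\mathbf N,\qquad\mathbf J=\mathsf I\boldsymbol\Omega+\mathbf h,\qquad\mathbf h=\int\rho\,\mathbf r\times\mathbf w\,dV. \tag{2.4}$$

No mass crosses the boundary. The scalar $\chi$ enforces continuity, $\mathbf N$ is the external torque, and $\mathbf f$ is the force density that the vortices exert on the crust. We consider solutions regular enough for the integrations by parts below.

The vortex length per unit volume is $|\boldsymbol\omega|/\kappa$, where $\kappa$ is the quantum of circulation. For moving vortices,

$$\mathbf f=\frac{|\boldsymbol\omega|}{\kappa}\,\mathcal F(r,|\mathbf v|)\,\hat{\mathbf v}. \tag{2.5}$$

The force per unit length $\mathcal F$ is nondecreasing in $|\mathbf v|$, and $\mathcal F/\rho_n$ is bounded away from zero whenever $|\mathbf v|$ is. As $|\mathbf v|\to0$, $\mathcal F$ tends uniformly to a bounded pinning force $F(r)\ge0$. A vortex at rest can bear any force up to $F$. Linear drag and thermal creep have $F=0$, and pure pinning (dry friction) has $\mathcal F=F$. Pinning may be confined to the inner crust.

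Two integrals of $F$ will be needed. With $\varpi$ the distance from any axis through the center,

$$J_p=\frac1\kappa\int F\varpi\,dV\equiv I\,\Delta\Omega,\qquad E_p=\frac12\int\frac{F^2}{\kappa^2\rho}\,dV. \tag{2.6}$$

These are the angular momentum and energy of the critical lag; we assume $E_p$ is finite. The quantity $\Delta\Omega$ is the maximum glitch size of Pizzochero et al. [15]. Writing $\mathbf J=I\Omega_0\mathbf n$ with $|\mathbf n|=1$, we define

$$\epsilon_c=\frac{2\Delta\Omega}{\Omega_0},\qquad g=\frac{\epsilon}{\epsilon_c}\sin2\theta,\qquad 0\le\theta\le\frac\pi2. \tag{2.7}$$

Next consider the energy. Let $\mathsf I_c$ be $\mathsf I$ minus the inertia tensor of $\rho$; it is positive definite because kinetic energy is positive. Then

$$E=\tfrac12\boldsymbol\Omega\cdot\mathsf I_c\boldsymbol\Omega+\tfrac12\int\rho p^2dV,\qquad \mathbf J=\mathsf I_c\boldsymbol\Omega+\int\rho\,\mathbf r\times\mathbf p\,dV.$$

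Hence $\dot E=\boldsymbol\Omega\cdot\dot{\mathbf J}+\int\rho\mathbf w\cdot\partial_t\mathbf p\,dV$, and Eqs. (2.2)–(2.4) give

$$\dot E=\boldsymbol\Omega\cdot\mathbf N-D,\qquad D=\int\mathbf f\cdot\mathbf v\,dV\ge0. \tag{2.8}$$

As is usual for fluid-filled bodies [16], we split off the rigid rotation $\bar{\boldsymbol\Omega}=\mathsf I^{-1}\mathbf J$. The cross term vanishes, so $E=U+K$ with

$$U=\tfrac12I\Omega_0^2(1+\epsilon\cos^2\theta), \tag{2.9}$$

$$K=\tfrac12(\boldsymbol\Omega-\bar{\boldsymbol\Omega})\cdot\mathsf I_c(\boldsymbol\Omega-\bar{\boldsymbol\Omega})+\tfrac12\int\rho\,|\mathbf p-\bar{\boldsymbol\Omega}\times\mathbf r|^2dV. \tag{2.10}$$

In §§II.B and II.C we set $\mathbf N=0$, so that $\Omega_0$ is constant. The initial values of $\theta$, $g$ and $K$ are $\theta_0$, $g_0$ and $K_0$.

### B. Stars that flip

For a unit vector $\mathbf e$, let $\boldsymbol\xi$ be the image of the rotation field $\mathbf e\times\mathbf r$ under the displacement that distorts the superfluid. It is tangent to the boundary and obeys $\nabla\cdot(\rho\boldsymbol\xi)=0$. It differs from $\mathbf e\times\mathbf r$ by $O(\epsilon)$, as do its first derivatives. Define

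$$\Lambda=\limsup_{t\to\infty}\ \max_{\mathbf e}\ \frac{1}{2\kappa\Omega_0J_p}\int F\,|\boldsymbol\omega|\,|\boldsymbol\xi|\,dV. \tag{2.11}$$

This is the late-time vortex density in the pinning region, relative to that of a straight array.

**Result 1.** *Suppose that $K_0\le\epsilon I\Omega_0^2$ and that the total vortex length stays bounded. Then*

$$\limsup_{t\to\infty}\ \sin2\theta\ \le\ 2\Lambda\,\frac{\epsilon_c}{\epsilon}+C\epsilon^{1/2}, \tag{2.12}$$

*where $C$ depends only on the star's structure, and the first term is absent if $F=0$. If the right side equals $\sin2\theta_*$ with $\theta_*<\pi/4$, then every star with*

$$\sin^2\theta_0>\sin^2\theta_*+\frac{2K_0}{\epsilon I\Omega_0^2}$$

*has $\liminf_{t\to\infty}\theta\ge\pi/2-\theta_*$.*

To derive this, use units $I=\Omega_0=R=1$. Since $E$ decreases, $K\le\frac32\epsilon$ at all times. So $|\boldsymbol\Omega-\mathbf n|$, $|\mathbf h|$ and $(\int\rho w^2dV)^{1/2}$ are all $O(\epsilon^{1/2})$. Also $\int_0^\infty D\,dt$ is finite.

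First we show that the vortices slow down. By the assumptions on $\mathcal F$, for every $s>0$ there is a $C_s$ such that

$$\rho_n|\mathbf v|\le s+C_s\mathcal F|\mathbf v|,\qquad\mathcal F\le F+s+C_s\mathcal F|\mathbf v|.$$

Multiply by $|\boldsymbol\omega|/\kappa$, and integrate over the star and over a window $[t,t+\tau]$ of fixed length. The $C_s$ terms vanish as $t\to\infty$. The $s$ terms are as small as we please, because the vortex length is bounded. Therefore

$$\int_t^{t+\tau}\!dt'\!\int\Big[\rho_n|\mathbf v||\boldsymbol\omega|+\big(|\mathbf f|-F|\boldsymbol\omega|/\kappa\big)_+\Big]dV\to0, \tag{2.13}$$

where $(\cdot)_+$ denotes the positive part.

Second, the spin axis is nearly fixed during a late window. By Eq. (2.2),

$$\frac{d}{dt}\int\rho\,\boldsymbol\xi\cdot\mathbf p\,dV=\int\rho\,\boldsymbol\xi\cdot(\mathbf v\times\boldsymbol\omega)\,dV.$$

The integral on the left equals $I_s\,\mathbf e\cdot\mathbf n+O(\epsilon^{1/2})$, where $I_s$ is the moment of inertia of $\rho$. By Eq. (2.13), $\mathbf n$ therefore varies over the window by $O(\epsilon^{1/2})+o(1)$, and the constant in the first term is independent of $\tau$.

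Third, we balance torques. Substitute $\boldsymbol\omega=2\boldsymbol\Omega+\nabla\times\mathbf w$ and integrate by parts:

$$\int\boldsymbol\xi\cdot(\boldsymbol\omega\times\rho\mathbf w)\,dV=\int\boldsymbol\xi\cdot(2\boldsymbol\Omega\times\rho\mathbf w)\,dV-\int\rho\,w_iw_j\,\partial_i\xi_j\,dV.$$

The last term is $O(\epsilon^2)$, since the symmetric part of $\nabla\boldsymbol\xi$ is $O(\epsilon)$. Continuity makes $\int\rho\,r_iw_j\,dV$ antisymmetric, so the Coriolis term equals $\mathbf e\cdot(\boldsymbol\Omega\times\mathbf h)+O(\epsilon^{3/2})$. With Eq. (2.3), this gives

$$\mathbf e\cdot(\boldsymbol\Omega\times\mathbf h)=\int\boldsymbol\xi\cdot(\rho_n\boldsymbol\omega\times\mathbf v-\mathbf f)\,dV+O(\epsilon^{3/2}). \tag{2.14}$$

Since $\boldsymbol\Omega\times\mathsf I\boldsymbol\Omega=\mathbf n\times\mathsf I\mathbf n+O(\epsilon^{3/2})$, Eq. (2.4) becomes

$$\mathbf e\cdot(\mathbf n\times\mathsf I\mathbf n)=-\mathbf e\cdot\dot{\mathbf J}+\int\boldsymbol\xi\cdot(\mathbf f-\rho_n\boldsymbol\omega\times\mathbf v)\,dV+O(\epsilon^{3/2}).$$

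Choose $\mathbf e$ along $\mathbf n\times\mathsf I\mathbf n$ at the start of the window, and average over the window. By the second step, the left side is $\frac12\epsilon\sin2\theta(t)+O(\epsilon^{3/2})+o(1)$. The $\dot{\mathbf J}$ term is at most $2/\tau$. By Eqs. (2.11) and (2.13), the integral is at most $2\Lambda J_p+o(1)$. Letting $t\to\infty$ and then $\tau\to\infty$ gives Eq. (2.12).

Finally, $E(t)\le E(0)$ implies $\sin^2\theta\ge\sin^2\theta_0-2K_0/\epsilon$. This excludes the small-angle branch of Eq. (2.12) and completes the derivation.

For $F=0$ the star thus ends orthogonal to within $O(\epsilon^{1/2})$ radians, whatever the drag law and however turbulent the flow. This is the outcome conjectured in Ref. [3].

### C. Stars that do not flip

To move the spin axis through the star, the vortices must be dragged across the pinning sites. We now bound the cost of this from below and compare it with the energy released. Comparisons of this type are familiar in the theory of rate-independent systems [17].

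For a unit vector $\mathbf e$, consider the field

$$\mathbf a=\frac{F(r)}{\kappa}\,\frac{\mathbf e\times\mathbf r}{|\mathbf e\times\mathbf r|}. \tag{2.15}$$

It is divergence-free and tangent to spheres, with $\int\mathbf r\times\mathbf a\,dV=J_p\mathbf e$ and $\int a^2\rho^{-1}dV=2E_p$. The gradient in Eq. (2.2) is orthogonal to it, so

$$\left|\frac{d}{dt}\int\mathbf a\cdot\mathbf p\,dV\right|\le\int\frac F\kappa\,|\mathbf v||\boldsymbol\omega|\,dV\le D. \tag{2.16}$$

This holds for any arrangement of the vortices. By Eq. (2.10) and the Cauchy–Schwarz inequality,

$$\left|\int\mathbf a\cdot\mathbf p\,dV-J_p\,\mathbf e\cdot\bar{\boldsymbol\Omega}\right|\le2\sqrt{E_pK}.$$

Integrate Eq. (2.16) from $0$ to $t$, taking $\mathbf e$ along $\bar{\boldsymbol\Omega}(t)-\bar{\boldsymbol\Omega}(0)$. Using $\int_0^tD\,dt'\le E(0)-E(t)$ and $2\sqrt{E_pK}-K\le E_p$, we obtain

$$J_p\,|\bar{\boldsymbol\Omega}(t)-\bar{\boldsymbol\Omega}(0)|\le U(0)-U(t)+\big(\sqrt{K_0}+\sqrt{E_p}\big)^2. \tag{2.17}$$

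Any additional source of dissipation leaves this inequality intact.

**Result 2.** *Let $\delta=(\sqrt{K_0}+\sqrt{E_p})^2/(J_p\Omega_0)$. If $g_0<1$ and $4\epsilon\delta<\epsilon_c(1-g_0)^2$, then for all time*

$$|\mathbf n(t)-\mathbf n(0)|\le\frac{2\delta}{1-g_0}. \tag{2.18}$$

To see this, put $x=|\mathbf n(t)-\mathbf n(0)|$. The left side of Eq. (2.17) is at least $J_p\Omega_0x$. Since $2|\sin\frac12(\theta-\theta_0)|\le x$, we also have

$$\cos^2\theta_0-\cos^2\theta=\sin(\theta+\theta_0)\sin(\theta-\theta_0)\le(\sin2\theta_0+x)\,x.$$

Equation (2.17) therefore gives

$$x\,\big[1-g_0-(\epsilon/\epsilon_c)\,x\big]\le\delta.$$

By hypothesis this fails at $x=(1-g_0)\epsilon_c/2\epsilon$. Since $x$ is continuous and starts at zero, it never reaches that value. The bracket thus exceeds $(1-g_0)/2$, and Eq. (2.18) follows.

For $K_0\lesssim E_p$, $\delta$ is of order the critical lag velocity divided by $\Omega R$. With a critical lag of $10^4$ cm/s and $\nu_s=300$ Hz, $\delta\sim10^{-5}$. So for $\epsilon<\epsilon_c$ every orientation is frozen. Even for $\epsilon\gg\epsilon_c$, a star that starts nearly aligned stays so.

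The model has explicit solutions of this kind, which generalize those of Ref. [7]. Take $\boldsymbol\Omega$ constant, $\mathbf v=0$ and $\rho\mathbf w=-s\,\mathbf a$. Choose $\mathbf e$ along the part of $\mathsf I\boldsymbol\Omega$ orthogonal to $\boldsymbol\Omega$, and let $sJ_p$ be the magnitude of that part, so that $s\simeq g$. Then $\mathbf J\parallel\boldsymbol\Omega$, $K\le s^2E_p$, and $|\mathbf f|\le sF|\boldsymbol\omega|/\kappa$. For $s<1$ the pinning can bear this force, with room to smooth $\mathbf a$ near its axis, and Eqs. (2.2)–(2.4) hold exactly. These steady oblique rotators are counterexamples to the conjecture, and Result 2 shows that small perturbations do not make them flip.

Together, Results 1 and 2 place the threshold between $g=1$ and $g=2\Lambda$.

Thermal creep makes the barrier long-lived rather than permanent. Suppose $\mathcal F\ge F$ holds only for $|\mathbf v|\ge v_1$. Then Eq. (2.16) gains the term $v_1\int F|\boldsymbol\omega|\,dV/\kappa$, and $\delta$ grows by an amount of order $\Lambda v_1t/R$.

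### D. The flip timescale

A star whose spin is changing already has moving vortices, and a small transverse force can deflect them. We now compute the resulting drift of $\theta$.

We assume that the array stays nearly straight, $\boldsymbol\omega\simeq2\Omega\mathbf n$, and that the lag is quasi-steady. We drop relative corrections of order $\epsilon$ and $w/\Omega R$. We also drop the transverse part of $\mathbf N$, which is smaller than the scale $\epsilon I\Omega^2$ of the distortion torque by a factor of order $|\dot\Omega|/\epsilon\Omega^2$.

Write $\mathbf r=z\mathbf n+\boldsymbol\varpi$. The curl of Eq. (2.2) gives

$$\mathbf v=z\,\dot{\mathbf n}+\mathbf u(\boldsymbol\varpi),\qquad\nabla\cdot\mathbf u=-\dot\Omega/\Omega. \tag{2.19}$$

The rest of $\mathbf u$ is fixed by continuity. Solving Eq. (2.3) for the transverse part of $\rho\mathbf w$ and integrating along a vortex, we get

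$$\nabla_\perp\cdot\int\Big(\rho_n\mathbf v+\frac{\mathbf n\times\mathbf f}{2\Omega}\Big)dz=0. \tag{2.20}$$

For $\dot{\mathbf n}=0$ the axisymmetric solution has

$$u_\varpi=-\frac{\dot\Omega\varpi}{2\Omega},\qquad\frac{u_\phi}{u_\varpi}=\frac{\kappa|\mathbf u|\int\rho_n\,dz}{\int\mathcal F\,dz}.$$

Every vortex crosses the inner crust, and pinning or creep there makes this ratio negligible. The motion is then radial, with speed $c\varpi$, where $c=|\dot\Omega|/2\Omega$. The terms of first order in $\dot{\mathbf n}$ are odd in $z$. They drop out of Eq. (2.20) and leave $\mathbf u$ unchanged.

Let $\mathcal F'=\partial\mathcal F/\partial v$. Linearizing Eq. (2.5) in $\dot{\mathbf n}$ gives

$$\delta\mathbf f=\frac{2\Omega z}{\kappa}\Big[\mathcal F'\,\hat{\boldsymbol\varpi}\hat{\boldsymbol\varpi}+\frac{\mathcal F}{v}\,\hat{\boldsymbol\phi}\hat{\boldsymbol\phi}\Big]\cdot\dot{\mathbf n}.$$

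Averaging over azimuth, we find

$$\int z\,\mathbf f\,dV=\eta\,\dot{\mathbf n},\qquad\eta=\frac\Omega\kappa\int z^2\Big(\mathcal F'+\frac{\mathcal F}{v}\Big)dV. \tag{2.21}$$

Now insert Eqs. (2.19) and (2.21) into Eqs. (2.14) and (2.4). With $I_n=2\int\rho_nz^2dV$, and $\mathbf e_\theta$ the direction of increasing $\theta$, the transverse components are

$$(I-I_n)\,\Omega\,\dot{\mathbf n}=\mathbf n\times\big(\eta\,\dot{\mathbf n}-\epsilon I\Omega^2\sin\theta\cos\theta\;\mathbf e_\theta\big).$$

This has the form of Gilbert's equation for a ferromagnet. Solving for $\dot\theta$ gives

$$\frac{d\ln\tan\theta}{dt}=\frac{\epsilon I\Omega^2\,\eta}{\eta^2+(I-I_n)^2\Omega^2}. \tag{2.22}$$

As a check, linear drag, $\mathcal F=\mathcal R\rho_n\kappa v$, gives $\eta=\mathcal RI_n\Omega$. For $\mathcal R\gg1$, Eq. (2.22) then reproduces the known rate of the overdamped slow mode [11,12].

The integral in Eq. (2.21) can be done for any friction law. On a sphere of radius $r$, with colatitude $\vartheta$ and $v=cr\sin\vartheta$,

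$$z^2\Big(\mathcal F'+\frac{\mathcal F}{v}\Big)\sin\vartheta\,d\vartheta=\frac rc\cos\vartheta\;d(\mathcal F\sin\vartheta).$$

Integration by parts produces no boundary terms, and turns the right side into $c^{-1}\varpi\mathcal F\sin\vartheta\,d\vartheta$. Hence

$$\eta=\frac\Omega\kappa\int\frac{\varpi\mathcal F}{c}\,dV=\frac{2\Omega^2J_{\rm lag}}{|\dot\Omega|},\qquad J_{\rm lag}=\frac1\kappa\int\varpi\mathcal F\,dV. \tag{2.23}$$

By Eq. (2.3), $J_{\rm lag}=|\mathbf h\cdot\mathbf n|$, the angular momentum stored in the steady lag. In the applications below $\eta\gg I\Omega$, and Eq. (2.22) reduces to the following.

**Result 3.** *To leading order, for any pinning or creep law,*

$$\frac{d\ln\tan\theta}{dt}=\frac{\epsilon I\,|\dot\Omega|}{2J_{\rm lag}}. \tag{2.24}$$

*For dry friction $J_{\rm lag}=J_p$, and*

$$\tan\theta=e^{\mathcal N}\tan\theta_0,\qquad\mathcal N=\int\frac{\epsilon\,|d\Omega|}{2\Delta\Omega}. \tag{2.25}$$

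The linearization requires $|\dot{\mathbf n}|\ll c$, which for dry friction is the condition $g\ll1$. Only changes of spin larger than the critical lag count in $\mathcal N$.

The growth of $\theta$ is thus set by the total change in spin, and not by the elapsed time. Because the creep heating rate is $H=J_{\rm lag}|\dot\Omega|$ [18], the rate (2.24) can also be written $\epsilon I\dot\Omega^2/2H$. Equating it to $\epsilon\nu_s/n_{\rm DIS}$ determines the unknown number of Ref. [3]:

$$n_{\rm DIS}=\frac{J_{\rm lag}}{\pi I}\,\frac{\Omega}{|\dot\Omega|}. \tag{2.26}$$

## III. LMXB's and millisecond pulsars

### A. Evolution Scenario

Vela's largest glitches require $\Delta\Omega\gtrsim2\times10^{-4}\,{\rm s^{-1}}$ [15]. We adopt this value and write $\Delta_2=\Delta\Omega/(2\times10^{-4}\,{\rm s^{-1}})$. Any pinning in the core would increase it. Then

$$\epsilon_c=2.1\times10^{-7}\,\Delta_2\left(\frac{300\,{\rm Hz}}{\nu_s}\right). \tag{3.1}$$

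By Result 2, a torque-free star near corotation can flip only if

$$B_t\gtrsim3.4\times10^{12}\,{\rm G}\left(\frac{\nu_s}{300\,{\rm Hz}}\right)^2+1.3\times10^{14}\,{\rm G}\;\Delta_2\left(\frac{300\,{\rm Hz}}{\nu_s}\right). \tag{3.2}$$

The first term is the elastic threshold. The second is about 40 times larger at 300 Hz. For $\Delta_2=1$, their sum is at least $7\times10^{13}$ G at every spin frequency.

Recycling does not remove the obstacle. Spin-up from slow rotation gives $\mathcal N=\epsilon/\epsilon_c$, with $\epsilon_c$ evaluated at the final spin. A star well below the threshold (3.2) therefore keeps nearly the tilt it had when its vortices first pinned.

These estimates rest on assumptions that could fail:

- We take old crusts to pin as Vela's does. A star that really precesses slowly cannot have such pinning [12], and Result 1 applies to it instead.
- Our friction law has no glitches, so it equates the static pinning force with the mean force on advancing vortices.
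- We assume that the field does not slip through the crust, and that the crust does not flow sideways.

### B. LMXB's

For an orthogonal rotator, the balance of gw and accretion torques proposed by Bildsten [19] requires [3]

$$\epsilon_{\rm eq}=4.5\times10^{-8}\,\dot M_{-9}^{1/2}\left(\frac{300\,{\rm Hz}}{\nu_s}\right)^{5/2},$$

where $\dot M_{-9}$ is the accretion rate in units of $10^{-9}M_\odot$/yr. During its whole spin-up, a star with this distortion accumulates only

$$\mathcal N=0.21\,\Delta_2^{-1}\,\dot M_{-9}^{1/2}\left(\frac{300\,{\rm Hz}}{\nu_s}\right)^{3/2}. \tag{3.3}$$

For comparison, going from $\theta=0.1$ to $\pi/2-0.1$ increases $\ln\tan\theta$ by 4.6. Equivalently, the spin-up time $\Omega/\dot\Omega\approx2\times10^{15}$ s of Ref. [3] gives $n_{\rm DIS}\sim10^{11}$, a hundred times the largest value that scenario allows.

Accretion also pushes the lattice inward through the vortices. This changes $c$ to $|\dot M/(4\pi r^3\rho_{\rm tot})-\dot\Omega/2\Omega|$, where $\rho_{\rm tot}$ is the total density. The first equality in Eq. (2.23) still holds, since it was derived shell by shell. Cauchy–Schwarz then gives $\eta\ge\Omega J_p/\langle c\rangle$, with the average weighted by $F\varpi$. For monotonic spin-up with accreted mass $\Delta M$,

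$$\mathcal N\lesssim\frac{\epsilon}{\epsilon_c}\left(1+\frac{2\Delta M}{M_*}\right),\qquad M_*^{-1}=\left\langle\frac{1}{4\pi r^3\rho_{\rm tot}}\right\rangle. \tag{3.4}$$

Pinning at $\rho_{\rm tot}\approx5\times10^{13}\,{\rm g\,cm^{-3}}$ gives $M_*\approx0.3M_\odot$, so the correction is a factor of a few. Repeated reversals of the torque would add to $\mathcal N$ as well.

We conclude that a typical LMXB with $\epsilon\approx\epsilon_{\rm eq}$ does not flip, while near-Eddington sources such as Sco X-1 are marginal.

### C. Millisecond Pulsars

The fiducial pulsar of Ref. [3] has a 5 ms period, a characteristic age of $10^{10}$ yr and $\epsilon\approx6\times10^{-9}$. It gains $\mathcal N\approx0.02$ from spin-up, and now has $n_{\rm DIS}\approx4\times10^{13}$. Its tilt is essentially frozen. This removes an objection to magnetic distortions raised in Ref. [3], namely that millisecond pulsars are not generally seen to be orthogonal rotators.

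Such a star rotates steadily about a non-principal axis, and radiates at both $\nu_s$ and $2\nu_s$ [7,20]. Relative to an orthogonal rotator, its gw luminosity is

$$q^2=\tfrac1{16}\sin^2\theta\cos^2\theta+\sin^4\theta, \tag{3.5}$$

where the first term is the emission at $\nu_s$. Results 2 and 3 show that this two-line state survives recycling and lasts for the pulsar's lifetime.

Spin-down arguments, including the evidence for a minimum ellipticity near $10^{-9}$ [21], therefore measure $q\epsilon$. For $\theta=0.1$ the true distortion is 37 times the inferred one, and most of the power emerges at $\nu_s$.

## IV. Newborn pulsars

Before the neutrons pair, the viscous calculations of Refs. [4,5] apply. Afterwards, pinning separates two classes of star.

An ordinary pulsar born at 30 Hz with $B_t=10^{13}$ G accumulates $\mathcal N<0.01$ over its entire spin-down. Its tilt is frozen, which offers an explanation of why young pulsars are neither aligned nor orthogonal.

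The newborn magnetar considered in Ref. [3] has $B_t=2\times10^{15}$ G, so $\epsilon\approx6\times10^{-6}$, and it spins down from 1 kHz to 250 Hz. Throughout this interval $\epsilon/\epsilon_c\gtrsim25$. Equation (2.25) allows about 75 e-folds of growth at small $\theta$, so the star leaves the frozen zone around alignment. The torque-free bound (2.12) then limits the final departure from orthogonality to about $0.04\Lambda$ radians. For such stars, the orientation assumed in earlier gw forecasts survives the onset of superfluidity and pinning.
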